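# Online matching with unit-capacity reusable resources: 1 − 1/e for decreasing hazard rates and 5/9 for bathtub hazard rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted online matching with adversarial arrivals, one unit of each resource, and resource-dependent random usage durations. The best known competitive ratio is 0.500034, or 0.512 without weights, even when the durations are deterministic. We prove that Perturbed Greedy attains the optimal ratio 1 − 1/e whenever the durations have decreasing hazard rates. We also give a polynomial-time 5/9-competitive algorithm for bathtub hazard rates. This class includes all increasing and all decreasing hazard rates, and in particular resource-dependent deterministic durations.

## 1. Problem and results

Zhang and Cheung [14] allocate reusable resources near-optimally when arrivals are i.i.d. and capacities are large. They leave open non-stationary arrivals and bounded capacities. We remove both assumptions for the field's standard matching model, in which the duration law depends only on the resource. Some such restriction is necessary: with adversarial arrivals and request-dependent durations, no constant ratio is possible [10].

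### Model

Resource $i\in[n]$ has one unit, a weight $r_i>0$, and a duration law on $[0,\infty]$. Larger capacities are covered by making copies. Write $\bar F_i(x)=\Pr[D_i>x]$ for $x>0$, and set $\bar F_i(0)=1$.

An oblivious adversary fixes requests $t=1,\dots,T$, with arrival times $\tau_1<\dots<\tau_T$ and neighborhoods $N_t\subseteq[n]$. Each request must immediately be rejected or assigned to a free $i\in N_t$. An assignment earns $r_i$ and occupies $i$ for an independent duration. A use begun at request $s$ still occupies $i$ at request $t\ge s$ with probability
$$S_i(s,t)=\bar F_i(\tau_t-\tau_s).$$

We use three benchmarks, with $\mathrm{STATIC}\le\mathrm{OPT}\le\mathrm{LP}$.

- **OPT** is the benchmark of [3]. It is the best expected reward of a policy that knows all requests in advance, serves them in order, and learns each duration just after committing to that use.
- **STATIC** is the best expected reward from routing each request to a neighbor in advance. The request is served if that neighbor is free.
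- **LP** is the maximum of $\sum r_ix_{it}$ over $x\ge0$, supported on pairs with $i\in N_t$, subject to
$$\sum_i x_{it}\le1,\qquad \sum_{s\le t}x_{is}S_i(s,t)\le1\qquad\text{for all }i,t.$$
The assignment probabilities of OPT satisfy these constraints.

A law has **decreasing failure rate (DFR)** if $\bar F(x+\delta)/\bar F(x)$ is nondecreasing in $x\ge0$ for every $\delta>0$, with $0/0=0$. It has **increasing failure rate (IFR)** if this ratio is nonincreasing. If arrival times are integers, only integer $x,\delta$ are needed. We call a law **bathtub** if $\bar F=\bar F^+\bar F^-$ with $\bar F^+$ IFR and $\bar F^-$ DFR.

- DFR laws include exponential and geometric laws, mixtures of exponentials, Pareto (Lomax) laws, and gamma and Weibull laws of shape at most 1. Atoms at $0$ and $\infty$ are allowed.
- IFR laws include deterministic and uniform laws, and gamma and Weibull laws of shape at least 1.
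- Bathtub laws include both classes, and every law whose hazard rate first falls and then rises. The class is closed under imposing a maximum rental time.

### Previous results

Greedy is 1/2-competitive [10], and no algorithm beats $1-1/e$ [13]. The ratio $1-1/e$ is attainable as capacities tend to infinity [11].

At unit capacity with one common deterministic duration, Delong et al. [7] obtained 0.589 and Cheng [6] obtained $1-1/e$. Durations in $\{0,\infty\}$ amount to stochastic rewards with resource-dependent probabilities, where $1-1/e$ is also known [12]. For geometric durations with return probability at least $p$, Greedy achieves $(1+p)/2$ [2].

Bei, Tang and Wu [3] first beat 1/2 for general laws. They obtained 0.511966 without weights and 0.500034 with weights. To my knowledge, these were also the best uniform bounds for the DFR class and for resource-dependent deterministic durations.

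### New results

**Theorem 1.** If all duration laws are DFR, Perturbed Greedy earns at least $(1-1/e)\,\mathrm{LP}$ in expectation. It does not need to know the laws.

This ratio is optimal, even against OPT. The law $D\equiv\infty$ is DFR, so the upper bound of [13] applies.

**Theorem 2.** There is a randomized polynomial-time online algorithm, given the survival functions (and their two factors in case (a)), whose expected reward is at least:

- (a) $\frac59\,\mathrm{OPT}$ if all laws are bathtub;
- (b) $\frac59\,\mathrm{LP}$ if all durations are deterministic;
- (c) $\frac59\,\mathrm{STATIC}$ for arbitrary laws.

Both theorems allow arbitrary weights and a different law for each resource.

These results do not settle whether $1-1/e$ is attainable for all laws. For laws that are not bathtub, such as the lognormal, I do not improve on [3] against OPT.

## 2. Preliminaries

### 2.1 One resource

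Fix a resource and drop its index. To *scan* a set $B$ of requests means to accept each request of $B$ that finds the resource free. Let $G(B)$ be the expected number accepted. The optimality of scanning is known in related forms [3, 11]. We need the following dual form.

**Lemma 1.** For every $B$ there are numbers $\lambda_t\in[0,1]$, $t\in B$, with
$$\sum_{t\in B,\ t\ge s}\lambda_tS(s,t)\le1\quad\text{for all }s,\text{ with equality for }s\in B.\tag{1}$$
Moreover, $G(B)=\sum_{t\in B}\lambda_t$. If $x\ge0$ satisfies this resource's LP constraints, then $G(B)\ge\sum_{t\in B}x_t$.

*Proof.* Define $\lambda_s=1-\sum_{t\in B,\,t>s}\lambda_tS(s,t)$ backwards over $s\in B$. For any $s$, let $s'$ be the next element of $B$ after $s$, if there is one. Then
$$\sum_{t\in B,\ t>s}\lambda_tS(s,t)\le\sum_{t\in B,\ t\ge s'}\lambda_tS(s',t)=1.$$
By induction this gives $\lambda_s\in[0,1]$ and (1). Hence every vector $x$ satisfies
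$$\sum_{s\in B}x_s=\sum_{t\in B}\lambda_t\sum_{s\in B,\ s\le t}x_sS(s,t).\tag{2}$$
The inner sums are at most 1 for a feasible $x$. They equal 1 when $x$ is the vector of acceptance probabilities of the scan, because the scan is busy just after each request of $B$. ∎

### 2.2 Return tables

We couple all possible uses of a resource by the standard hazard-rate construction. For $s<t$, let $q(s,t)=S(s,t)/S(s,t-1)$. Draw independent uniform variables $U_1,U_2,\dots$ on $(0,1)$, and define
$$R(s)=\min\{t>s:U_t>q(s,t)\},\qquad\min\emptyset=\infty.$$
A use begun at $s$ occupies the resource at the requests in $[s,R(s))$. We call $R$ a *return table*. It has the following property.

**(E)** The event $\{R(s)>t\}$ depends only on $U_{s+1},\dots,U_t$ and has probability $S(s,t)$.

As a function of $s$, $q(s,t)$ is nonincreasing for a DFR law and nondecreasing for an IFR law. Therefore
$$\text{DFR:}\qquad s\le s'<R(s)\ \Longrightarrow\ R(s')\le R(s),\tag{3}$$
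$$\text{IFR:}\qquad s\le s'\ \Longrightarrow\ R(s)\le R(s').\tag{4}$$

For a bathtub law, construct independent tables $R^+$ and $R^-$ for the two factors. Put $U_t=(U_t^+,U_t^-)$ and $R=\min(R^+,R^-)$. Property (E) still holds. Different resources get independent tables.

Any policy, including OPT, can be run on these tables without changing its law. To see this, let $\mathcal G_{is}$ be generated by $U_{i1},\dots,U_{is}$, all variables $U_{jk}$ with $j\ne i$, and the policy's coins. If the policy assigns $s$ to $i$, all earlier uses of $i$ have ended. Changing $U_{ik}$ for $k>s$ then changes nothing the policy has seen. So the assignment event belongs to $\mathcal G_{is}$, and by (E) the new use has a fresh duration with the correct law.

## 3. Proof of Theorem 1

Perturbed Greedy [1] draws independent uniform $y_i\in[0,1]$ once and sets the bids $b_i=r_i(1-e^{y_i-1})$. It assigns each request to its free neighbor with the highest bid. Almost surely the bids are positive and distinct.

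The classical analysis [8] needs the fact that deleting a resource helps no request. Reusability can destroy this. For example, with duration 2, a scan of the times $\{2,3\}$ rejects 3, while a scan of $\{1,2,3\}$ accepts it. On a DFR table this cannot happen.

**Lemma 2.** Suppose (3) holds and $B\subseteq B'$. Every request rejected by the scan of $B$ is rejected by the scan of $B'$.

*Proof.* If the scan of $B$ rejects $t$, it accepted some $k$ with $k<t<R(k)$. Since $k\in B'$, the scan of $B'$ accepted some $s$ with $s\le k<R(s)$. By (3), $R(s)\ge R(k)>t$, so that scan also rejects $t$. ∎

Fix the tables and the bids. As in [3], the algorithm can be executed one resource at a time, in decreasing order of bids. Each resource scans its adjacent requests that remain unassigned.

Let $L_j(X)$ be the set remaining after $j$ is processed, when $X$ remained before. Then $L_j(X)\subseteq X$, and $L_j$ is monotone under inclusion by Lemma 2.

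Let $u_t$ be the winning bid at $t$, or 0 if $t$ is rejected. Let $u_t^{-i}$ be the same quantity with resource $i$ deleted. For $\theta>0$, we have $u_t<\theta$ exactly when $t$ survives the maps $L_j$ with $b_j\ge\theta$. Omitting $L_i$ can only enlarge the surviving set. Hence
$$u_t\ge u_t^{-i}.\tag{5}$$

Resource $i$ scans exactly the set $\{t:i\in N_t,\ u_t^{-i}<b_i\}$. This set does not depend on the table of $i$. Let $n_i$ be the number of uses of $i$, and let $x$ be an optimal LP solution. Conditional on the bids and the other tables, Lemma 1 bounds the mean of $n_i$ below by $\sum_t x_{it}\mathbf 1[u_t^{-i}<b_i]$. Using (5) and $\sum_ix_{it}\le1$, we get
$$
\mathbb E[\mathrm{ALG}]=\sum_t\mathbb E[u_t]+\sum_i\mathbb E[(r_i-b_i)n_i]
\ge\sum_{i,t}x_{it}\,\mathbb E\Big[u_t^{-i}+(r_i-b_i)\mathbf 1[b_i>u_t^{-i}]\Big].
$$

The variable $u_t^{-i}$ is independent of $y_i$, so condition on its value $u$. If $u\ge(1-1/e)r_i$, the last expectation is at least $(1-1/e)r_i$. Otherwise write $u=r_i(1-e^{y^*-1})$ with $y^*\in[0,1]$. The expectation then equals
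$$u+\int_0^{y^*}r_ie^{y-1}\,dy=(1-1/e)r_i.$$
This proves Theorem 1. ∎

## 4. An algorithm for arbitrary return tables

Outside the DFR class, (5) can fail and availabilities can be positively correlated. This section needs neither monotonicity nor negative correlation.

Fix arbitrary tables with $R_i(s)>s$. Suppose that at request $t$ the algorithm is told the sets
$$W_i(t)=\{s<t:R_i(s)>t\}.$$
Resource $i$ is free at $t$ exactly when no request in $W_i(t)$ was assigned to it. All expectations in this section are over the algorithm's coins. Put
$$c=\tfrac23-0.111=\tfrac59+\tfrac1{9000}.$$

**Theorem 3.** There are an online algorithm and numbers $\alpha_{it},\beta_t\ge0$, determined by the input revealed through request $t$, with two properties. The expected reward at $t$ is $\beta_t+\sum_i\alpha_{it}$, and
$$\beta_t+\sum_{s:\ s\le t<R_i(s)}\alpha_{is}\ \ge\ c\,r_i\qquad\text{for all }t\text{ and }i\in N_t.\tag{6}$$

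The certificate (6) has the form used in [7]. Three other ingredients have precedents. Martingale rescaling of matching probabilities is used in online edge coloring [4]. Proportional lotteries with product bounds appear in [9]. Forgetting a lost request once the corresponding use would have ended is close to Cheng's delayed restoration [6].

### 4.1 Two facts that hold for every algorithm

Let $P_{it}$ be the probability of assigning $t$ to $i$, given the history before the lottery at $t$. Let $Q_{it}=1-P_{it}$, and let $A_{it}$ indicate that $i$ is free at $t$. Define
$$f_{it}=\prod_{s\in W_i(t)}Q_{is},\qquad M_{it}=A_{it}/f_{it},$$
with $M_{it}=0$ when $i$ is busy. If $i$ is free, then $f_{it}>0$ almost surely.

**Lemma 3.** For every set $J$ of resources, $\mathbb E\prod_{i\in J}M_{it}\le1$.

*Proof.* Let $J_s=\{i\in J:s\in W_i(t)\}$. Then
$$\prod_{i\in J}M_{it}=\prod_{s<t}\frac{\mathbf 1[s\text{ is assigned to no resource of }J_s]}{\prod_{i\in J_s}(1-P_{is})}.$$
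Given the history before the lottery at $s$, the factor for $s$ has mean at most 1, because $1-\sum_{J_s}P_{is}\le\prod_{J_s}(1-P_{is})$. ∎

Now define
$$
\begin{aligned}
\beta_t&=\sum_ir_i\,\mathbb E\big[\tfrac13f_{it}(1-Q_{it}^2)\big],\\
\alpha_{it}&=r_i\,\mathbb E\big[P_{it}-\tfrac13f_{it}(1-Q_{it}^2)\big],\\
\delta_{it}&=r_i\,\mathbb E\big[A_{it}(Q_{it}-\tfrac13f_{it}Q_{it}^2)\big].
\end{aligned}
$$
Since $1-Q^2\le2P$ and $f\le1$, the integrand of $\alpha_{it}$ is nonnegative. The expected reward at $t$ is $\beta_t+\sum_i\alpha_{it}$.

**Lemma 4.** For all $i$ and $t$,
$$\delta_{it}+\sum_{s\in W_i(t)\cup\{t\}}\alpha_{is}\ge\tfrac23r_i.$$

*Proof.* Go through $W_i(t)\cup\{t\}$ in order. Let $\chi$ indicate that none of the requests passed so far was assigned to $i$, and let $\varphi$ be the product of their $Q_{is}$. The quantity $\chi(1-\varphi/3)$ starts at $2/3$. Its final mean is $\delta_{it}/r_i$.

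Just before $s$, all requests passed so far lie in $W_i(s)$, so $\varphi\ge f_{is}$. The conditional expected decrease at $s$ is therefore
$$\chi\big(P_{is}-\tfrac13\varphi(1-Q_{is}^2)\big)\le P_{is}-\tfrac13f_{is}(1-Q_{is}^2).$$
Sum over $s$ and take expectations. ∎

To prove (6), it now suffices to choose the lottery at $t$ so that
$$v_i:=\beta_t-\delta_{it}+0.111\,r_i\ge0\qquad\text{for all }i\in N_t.\tag{7}$$
We first satisfy any given convex combination of these inequalities.

### 4.2 A proportional lottery

Fix $t$ and drop it from the notation. Let $\pi$ be a probability vector on $N_t$. Give resource $i\in N_t$ the ticket mass
$$z_i=\frac{\pi_iM_i}{1+\frac34\pi_i(M_i-1)}.$$
The *$\pi$-lottery* sets $P_i=z_i/\sum_jz_j$, and rejects the request if all $z_j$ vanish. Busy resources hold no tickets. Let $Y_i=\sum_{j\ne i}z_j$ be the mass competing with $i$.

The denominator of $z_i$ damps large values of $M_i$. This lets us turn the product bounds of Lemma 3 into a second-moment bound.

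**Lemma 5.** For every $i\in N_t$, $\ \mathbb E[M_i(Y_i+\pi_i)^2]\le1.006$.

*Proof.* Put $\kappa=1-\frac34\pi_j>0$ and $w=\kappa+\frac34\pi_jM_j\ge\kappa$. Then $e^{3z_j/2}=e^{2-2\kappa/w}$. The second derivative in $w$ has the sign of $\kappa-w$. So $e^{3z_j/2}$ is a nondecreasing concave function of $M_j\ge0$.

Let $\ell_j$ be its tangent line at $M_j=1$. It has nonnegative slope, $\ell_j(0)\ge1$, and $\ell_j(1)=e^{3\pi_j/2}$. Thus
$$e^{3(Y_i+\pi_i)/2}-1\le e^{3\pi_i/2}\prod_{j\ne i}\ell_j(M_j)-1.$$
The right side is a multilinear polynomial in $(M_j)_{j\ne i}$. Its coefficients are nonnegative and sum to $e^{3/2}-1$. By Lemma 3,
$$\mathbb E\big[M_i\big(e^{3(Y_i+\pi_i)/2}-1\big)\big]\le e^{3/2}-1.$$

Next, $x^2\le0.65(e^x-1)$ for all $x\ge0$. Indeed, the right side minus the left vanishes at 0 and tends to infinity. Its derivative $0.65e^x-2x$ is convex, positive at $0.5$, negative at $1$, and positive at $1.59$. So both critical points lie in $(0.5,1.59)$, and there the difference equals $0.35-(x-1)^2>0$.

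Taking $x=\frac32(Y_i+\pi_i)$ gives the bound $\frac49\cdot0.65\,(e^{3/2}-1)<1.006$. ∎

**Lemma 6.** Let $f,p\in(0,1]$ and $Y\ge0$. Put $h=f+\frac34p(1-f)$ and $Q=Y/(Y+p/h)$. Then
$$\tfrac13f(1-Q^2)+0.11\,\frac pf\,(Y+p)^2\ \ge\ p\big(Q-\tfrac13fQ^2\big).$$

*Proof.* Put $g=fQ\in[0,1)$ and $a=(f-g)/p>0$. After multiplying by $f/p$, the claim becomes
$$H:=\tfrac23ag+\tfrac13a^2p+0.11(Y+p)^2\ \ge\ g-\tfrac13g^2.$$
This is clear for $g=0$, so assume $g>0$. The definitions give
$$Y=\frac g{ah},\qquad h-g\le p\big(a+\tfrac34(1-g)\big).$$

Choose $\gamma\in(0,0.63)$ with $g=4\gamma^2(1+\gamma)/(1+4\gamma^2)$. It exists by continuity, since $4(0.63)^3>1$. Set
$$k=1+\gamma-g=\frac{1+\gamma}{1+4\gamma^2},\qquad\sigma=\tfrac34\gamma k.$$
Then $g=4\gamma^2k$ and $\sigma^2=\frac9{64}gk$. Completing squares gives
$$0.11(Y+p)^2\ge\sigma(Y+p)-\frac{\sigma^2}{0.44}\ge\sigma(Y+p)-0.32\,gk,$$
$$\tfrac13a^2+\sigma\ge\gamma a-\tfrac34\gamma^2+\sigma=\gamma\big(a+\tfrac34(1-g)\big)\ge\frac{\gamma(h-g)}p.$$
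Consequently,
$$H\ge\Big(\tfrac23ag+\gamma h+\frac{\sigma g}{ah}\Big)-\gamma g-0.32\,gk.$$
The three terms in parentheses have product $g^3/8$. By AM–GM, their sum is at least $\frac32g$.

It remains to show that $\frac12-\gamma+\frac g3-0.32k\ge0$. Multiplying by $6(1+4\gamma^2)$ turns this into
$$(1-2\gamma)^2(4\gamma-1)\le0.08(1+\gamma).$$
On $[0,\frac12]$, the left side is at most its value $1/27$ at $\gamma=1/3$. On $[\frac12,0.63]$, it is at most $0.26^2\cdot1.52<0.103$, while the right side is at least $0.12$. ∎

### 4.3 Proof of Theorem 3

Consider the $\pi$-lottery. In every state and for every $i\in N_t$,
$$\tfrac13f_i(1-Q_i^2)+0.11\,\pi_iM_i(Y_i+\pi_i)^2\ge\pi_iA_i\big(Q_i-\tfrac13f_iQ_i^2\big).$$
This is Lemma 6 when $i$ is free and $\pi_i>0$. Otherwise the right side is zero. Multiply by $r_i$, sum over $i$, and take expectations. By Lemma 5 and $0.11\cdot1.006<0.111$,
$$\sum_{i\in N_t}\pi_iv_i\ge0\quad\text{under the }\pi\text{-lottery}.\tag{8}$$

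A *rule* for request $t$ specifies, for each possible state $(A_i,f_i)_i$, assignment probabilities on the free neighbors with sum at most 1. Given the earlier rules, there are finitely many states, and their distribution is determined by the revealed input. So the rules form a compact convex set.

Each $v_i$ is continuous and concave in the rule. Indeed, the terms $1-Q_j^2$ with $j\ne i$ are concave, and the terms quadratic in $Q_i$ cancel. By the minimax theorem and (8),
$$\max_{\text{rule}}\ \min_{i\in N_t}v_i=\min_\pi\ \max_{\text{rule}}\sum_i\pi_iv_i\ge0.$$
The algorithm uses a maximizing rule at each request with $N_t\neq\emptyset$. This gives (7), and Lemma 4 then gives (6). ∎

## 5. Proof of Theorem 2

### 5.1 Generating the tables online

At request $t$, the algorithm samples $U_{it}$ for each resource $i$. If $i$ was in use just after request $t-1$, it samples $U_{it}$ conditional on the observed outcome, return or no return. Otherwise it samples $U_{it}$ unconditionally.

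Given the whole past, the new variables are independent and uniform. So the tables have the law of Section 2.2, are independent of the lottery coins, and agree with all real returns. The sets $W_i(t)$ are known at request $t$.

We run the algorithm of Theorem 3 on these tables. The numbers $\alpha_{is}$ and $\beta_s$ become functions of $(U_{jk})_{j\in[n],\,k\le s}$. Inequality (6) holds for every realization, and
$$\mathbb E[\mathrm{ALG}]=\sum_t\mathbb E\beta_t+\sum_{i,s}\mathbb E\alpha_{is}.$$

### 5.2 One use blocks at most one use of OPT on average

Run OPT on the same tables. Let $O_i$ be the set of requests it assigns to $i$.

**Lemma 7.** If the law of $i$ is bathtub, then for every $s$,
$$\mathbb E\big[\,|O_i\cap[s,R_i(s))|\ \big|\ \mathcal G_{is}\big]\le1.$$

*Proof.* Drop the index $i$ and condition on $\mathcal G_s$. Let $S^-$ be the survival kernel of the DFR factor. For $k\ge s$, put $x_k=\Pr[k\in O,\ k<R(s)]$. We must show that $\sum_kx_k\le1$.

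Fix $t\ge s$. For $s\le k\le t$, define the event
$$E_k=\{k\in O,\ \ k<R(s),\ \ R^-(k)>t\}.$$
These events have three properties.

1. We have $\Pr[E_k]=x_kS^-(k,t)$. This follows from (E), because the first two conditions are determined by $\mathcal G_k$.
2. Each $E_k$ implies $R^-(s)>t$. This follows from (3), because $s\le k<R^-(s)$.
3. They are disjoint. Suppose $E_k$ and $E_{k'}$ both hold, with $k<k'$. By (4), $R^+(k)\ge R^+(s)>k'$. Also $R^-(k)>t\ge k'$. So the resource is busy in OPT at $k'$, which contradicts $k'\in O$.

It follows that $\sum_{k=s}^tx_kS^-(k,t)\le S^-(s,t)$. Apply (2) and then (1), with kernel $S^-$ and $B=\{s,\dots,T\}$:
$$\sum_{k\ge s}x_k\le\sum_{t\ge s}\lambda_tS^-(s,t)=1.\qquad∎$$

### 5.3 The three guarantees

**(a)** Sum (6) over the assignments of OPT and take expectations. Each request is assigned at most once, and $\alpha_{is}$ is $\mathcal G_{is}$-measurable. By Lemma 7,
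$$c\cdot\mathrm{OPT}\le\sum_t\mathbb E\beta_t+\sum_{i,s}\mathbb E\big[\alpha_{is}\,|O_i\cap[s,R_i(s))|\big]\le\mathbb E[\mathrm{ALG}].$$

**(b)** The tables are now deterministic. The LP constraint at the last request of $[s,R_i(s))$ gives $\sum_{t\in[s,R_i(s))}x_{it}\le1$. Multiplying (6) by $x_{it}$ and summing gives $c\cdot\mathrm{LP}\le\mathbb E[\mathrm{ALG}]$.

**(c)** Take expectations in (6). By (E),
$$\mathbb E\beta_t+\sum_{s\le t}S_i(s,t)\,\mathbb E\alpha_{is}\ge c\,r_i.$$
Suppose the best static routing sends the disjoint sets $B_i$ to the resources. Let $\lambda_{it}$ be the numbers from Lemma 1 for $B_i$, so that $\mathrm{STATIC}=\sum_ir_i\sum_{t\in B_i}\lambda_{it}$. Multiply the last display by $\lambda_{it}$ and sum. By (1) and $\lambda_{it}\le1$, we get $c\cdot\mathrm{STATIC}\le\mathbb E[\mathrm{ALG}]$.

### 5.4 Polynomial time

The maximizing rule may have exponential size. We replace it by a mixture of $\pi$-lotteries found by simulation. Arithmetic, uniform sampling and evaluations of survival functions count as unit-cost operations.

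At request $t$, we can sample an independent copy $\omega$ of the state by replaying the earlier rules on the same tables with fresh coins. Let $v(\pi,\omega)$ be the vector (7) for the $\pi$-lottery in state $\omega$, before taking expectations. Let $\bar v(\pi)$ be its mean. The entries lie in $[-\rho,\rho]$, where $\rho=\max_{i\in N_t}r_i\le\mathrm{STATIC}$.

Run Hedge on $N_t$ for $K$ rounds. In round $k$ it plays $\pi^k$ and receives the loss vector $v^k=v(\pi^k,\omega^k)$, where $\omega^k$ is a fresh sample. Its guarantee [5, Theorem 2.2] is
$$\sum_k\langle\pi^k,v^k\rangle\le\min_i\sum_kv_i^k+\rho\sqrt{2K\ln n}.$$
The rule for request $t$ picks $k$ uniformly at random and runs the $\pi^k$-lottery. Lemmas 3 and 4 apply with this choice included in the history.

Put $\xi^k=v^k-\bar v(\pi^k)$. By (8), $\langle\pi^k,\bar v(\pi^k)\rangle\ge0$. So for every $i\in N_t$,
$$\sum_k\bar v_i(\pi^k)\ge\sum_k\langle\pi^k,\xi^k\rangle-\sum_k\xi_i^k-\rho\sqrt{2K\ln n}.$$
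Each sum on the right is a martingale with second moment at most $K\rho^2$. Hence the mixed rule satisfies (7) up to an additive error $e_t\ge0$ with
$$\mathbb Ee_t\le\frac{\rho\,(1+\sqrt n+\sqrt{2\ln n})}{\sqrt K}\le3\rho\sqrt{n/K}.$$

The simulation seeds are independent of the tables and of the real lottery coins. Conditional on these seeds, Section 5.3 applies with $\beta_t+e_t$ in place of $\beta_t$.

Take $K=Cnt^4$ for a sufficiently large absolute constant $C$. Then $\sum_t\mathbb Ee_t\le\mathrm{STATIC}/9000$. Since $c=\frac59+\frac1{9000}$, all three guarantees hold with ratio $5/9$. This proves Theorem 2. ∎
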